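# The Wiener Tauberian theorem on symmetric spaces of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a noncompact semisimple Lie group. In real rank one, $f\in L^1(G/\!/K)$ generates a dense ideal as soon as its spherical transform has no zeros and does not decay too fast. We prove that this is false for every $G$ of real rank at least two. A function can generate a proper closed ideal although its transform agrees with that of the heat kernel within a factor $1\pm\varepsilon$ on the whole maximal ideal space. We then prove a corrected Tauberian theorem, with a necessary and sufficient condition, in every rank. It shows that one moment of any positive order restores the classical statement, with the sharp decay rate and without enlarging the tube. The counterexample also shows that Levin's problem on cyclic vectors of $L^1(\mathbb R_+^2)$ has no solution in terms of the size of the Laplace transform.

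## 1. Introduction

Let $G$ be a connected noncompact semisimple Lie group with finite centre and real rank $n$, and let $K$ be a maximal compact subgroup. Write $\mathcal L=L^1(G/\!/K)$ and $|g|=\operatorname{dist}(gK,K)$. Identify a Cartan subspace $\mathfrak a$ and its dual with Euclidean $\mathbb R^n$, and extend the scalar product bilinearly. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots. Put
$$P=\operatorname{conv}(W\rho)=-P,\qquad T=P+i\mathbb R^n .$$
We write the spherical transform as
$$\hat f(z)=\int_{\mathbb R^n}\mathcal Af(x)\,e^{z\cdot x}\,dx,\qquad z\in T,$$
where $\mathcal A$ is the Abel transform. Thus the unitary axis is $i\mathbb R^n$, and $T/W$ is the maximal ideal space of $\mathcal L$. The heat kernel $h_t$ has transform $e^{-t|\rho|^2}E_t$, where $E_t(z)=e^{t\,z\cdot z}$.

Call $f\in\mathcal L$ *cyclic* if $f*\mathcal L$ is dense in $\mathcal L$. Equivalently, the translates of $f$ span a dense subspace of $L^1(G/K)$.

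### Previous results

Ehrenpreis and Mautner [EM] found that absence of zeros on $T$ does not imply cyclicity. They proved a Tauberian theorem for $\mathrm{SL}(2,\mathbb R)$ under two further hypotheses: $\hat f$ is sufficiently regular, and it does not decay too fast.

The regularity hypothesis was removed by Ben Natan, Benyamini, Hedenmalm and Weit [BBHW] for $\mathrm{SL}(2,\mathbb R)$, and by Pusti and Samanta [PS] for all groups of rank one. Their "genuine" Wiener theorem says that a family whose transforms have no common zero on $T$ generates a dense ideal if
$$\sup_f\ \limsup_{t\to\infty}\ e^{-\pi t/(2\rho)}\log|\hat f(it)|=0 .$$
Rana [Ra] obtained further results of this kind in rank one.

In higher rank the known theorems are due to Sitaram [Si] for one function, Narayanan [Na] for families, and Narayanan and Sitaram [NS] for transforms depending only on $z\cdot z$. They keep extra hypotheses on the transforms, such as holomorphic continuation to a larger tube; see the accounts in [PS] and [NS]. It has been open whether a genuine Wiener theorem holds in higher rank.

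### New results

For $F$ continuous on $T$ and holomorphic in its interior, put
$$[F]_k=\max_{|\gamma|\le n+2}\ \sup_{z\in T^\circ}(1+|z|)^k|\partial^\gamma F(z)| .$$

**Theorem A.** *Let $n\ge2$. There is $k=k(G)$ with the following property. For every $f_0\in\mathcal L$ with $[\hat f_0]_k<\infty$ and every $\varepsilon>0$, there is a non-cyclic $f\in\mathcal L$ such that*
$$\|f-f_0\|_1<\varepsilon,\qquad |\hat f(z)-\hat f_0(z)|\le\varepsilon|\hat f_0(z)|\quad\text{for all }z\in T .$$

One may take $f_0=h_1$, which is cyclic. One may also take $\hat f_0=(1+|\rho|^2-z\cdot z)^{-k}$, and then $\hat f$ has a polynomial lower bound on all of $T$. So the genuine Wiener theorem holds exactly in rank one. In higher rank, no condition on the size of $\hat f$ up to bounded factors characterizes cyclicity.

What such conditions miss is the tail of $f$. For a closed ideal $I\subset\mathcal L$ and $z\in T$, let $Q_I(z)$ be the infimum of all $Q\ge1$ for which some $f\in I$ satisfies
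$$\hat f(z)=1,\qquad \|f\|_1\le Q,\qquad \int_{|g|>Q}|f|\le\frac1{4|W|}. \tag{1}$$
It is finite exactly when $z$ is not a common zero of the transforms of $I$. Let $\|\cdot\|_P$ be the norm with unit ball $P$, and put $\Sigma_R=\{z\in T:\|\operatorname{Im}z\|_P=R\}$.

**Theorem B.** *In every rank, a closed ideal $I$ equals $\mathcal L$ if and only if its transforms have no common zero on $T$ and*
$$\liminf_{R\to\infty}\ e^{-\pi R/2}\sup_{\Sigma_R}\log Q_I=0. \tag{2}$$

Say that $f$ *has a moment* if $\int|f(g)|(1+|g|)^s\,dg<\infty$ for some $s>0$.

**Theorem C.** *The following hold in every rank.*

1. *Let $\mathcal F\subset\mathcal L$ be a family whose transforms have no common zero on $T$. Suppose that $f_1,\dots,f_m\in\mathcal F$ have a moment and that*
$$\limsup_{R\to\infty}\ e^{-\pi R/2}\log\ \min_{\Sigma_R}\ \max_i|\hat f_i|=0. \tag{3}$$
*Then $\mathcal F$ generates a dense ideal.*
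2. *Suppose that $f$ and $f'$ have a moment and $|\hat f'|\le C|\hat f|$ on $T$. If $f'$ is cyclic, so is $f$.*
3. *If $\hat f$ extends to a bounded zero-free holomorphic function on $(1+\varepsilon)T^\circ$ for some $\varepsilon>0$, then $f$ is cyclic. No decay condition is needed.*

Section 6 shows that the rate in (3) is sharp, and that for $n\ge2$ it is not enough to test (3) on the unitary axis. We do not claim that (3) is necessary for a given family.

For transforms of Gaussian size, the two sides meet up to a constant. Put $\omega_a(r)=\exp\big(a(\log\log(r+e^e))^2\big)$.

**Theorem D.** *Let $n\ge2$. Consider the $f\in\mathcal L$ with $|\hat f|\asymp|\hat h_1|$ on $T$ and $\int|f(g)|\,\omega_a(|g|)\,dg<\infty$. If $a>4|\rho|^2/\pi^2$, all of them are cyclic. If $a>0$ is small enough, some of them are not.*

Finally, Levin asked in the 1950s for a description of those $f\in L^1(\mathbb R_+^2)$ whose translates by $\mathbb R_+^2$ span a dense subspace; see Hedenmalm [Hed]. In one variable the answer, Nyman's theorem, depends only on the size of the Laplace transform.

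**Theorem E.** *For every $f_0\in L^1(\mathbb R_+^2)$ and $\varepsilon>0$ there is a non-cyclic $f\in L^1(\mathbb R^2_+)$ with $\|f-f_0\|_1<\varepsilon$ whose Laplace transform satisfies $|\hat f-\hat f_0|\le\varepsilon|\hat f_0|$ on the closed product of half-planes.*

## 2. Reduction to a Euclidean algebra

Let $\sigma(x)=\max_{\eta\in P}\eta\cdot x$. Let $\mathcal M$ be the unital Banach algebra of measures on $\mathbb R^n$ with $\|\mu\|=\int e^{\sigma}d|\mu|<\infty$. We identify $\mu$ with the function $\int e^{z\cdot x}d\mu(x)$ on $T$. Convolution then becomes the pointwise product, and $\sup_T|\mu|\le\|\mu\|$. We write $F^W$ for the average of $F$ over $W$.

We use three standard facts; see [Hel, Ch. IV].

* **(F1)** The map $f\mapsto\hat f$ is an injective homomorphism into the $W$-invariant elements of $\mathcal M$, and $\|\hat f\|\le|W|\,\|f\|_1$. Indeed, $|\mathcal Af|\le\mathcal A|f|$, and $\int\mathcal A|f|(x)\,e^{w\rho\cdot x}dx=\|f\|_1$ for each $w\in W$. If $f$ is supported in $|g|\le r$, then $\mathcal Af$ is supported in $|x|\le r$. Also $\hat f\to0$ at infinity in $T$.
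* **(F2)** The Plancherel density on $i\mathbb R^n$ grows at most polynomially.
* **(F3)** A smooth $W$-invariant function supported in $\operatorname{conv}(Wy)$ is the Abel transform of a smooth function supported in $K\exp(\operatorname{conv}(Wy))K$. For this form of the Paley–Wiener theorem see [An] and [Op, §§8–9].

A *weight* is a nondecreasing function $\omega\ge1$ on $[0,\infty)$ with $\omega(r+s)\le C\omega(r)(1+s)$. Examples are $1$, $1+r$ and $\omega_a$. Put $\|\mu\|_\omega=\int e^{\sigma(x)}\omega(|x|)\,d|\mu|(x)$. The next lemma uses Anker's method [An] of combining supports with $L^2$ estimates.

**Lemma 1.** *There is $k_0$ with the following property. If $[F]_{k_0}<\infty$, then $F\in\mathcal M$ and $\|F\|\le C[F]_{k_0}$. If also $\|\mu\|_\omega<\infty$, then $(F\mu)^W=\hat f$ for some $f\in\mathcal L$ with*
$$\int|f(g)|\,\omega(|g|)\,dg\le C_\omega[F]_{k_0}\|\mu\|_\omega .$$

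*Proof.* Choose $d$ so that $(1+|\xi|)^{-d}$ is square integrable for the Plancherel measure, and put $k_0=d+n+1$. The function
$$\phi_F(x)=(2\pi)^{-n}\int F(\eta+i\xi)\,e^{-(\eta+i\xi)\cdot x}d\xi$$
does not depend on $\eta\in P^\circ$. Integrating by parts and optimizing over $\eta$ gives
$$|\partial^\gamma\phi_F(x)|\le C[F]_{k_0}(1+|x|)^{-n-2}e^{-\sigma(x)},\qquad|\gamma|\le d .$$
This proves the first claim. It also shows that the density $\phi$ of $(F\mu)^W$ satisfies
$$\sum_{|\gamma|\le d}\int|\partial^\gamma\phi|\,e^{\sigma}\omega(|x|)\,dx\le C[F]_{k_0}\|\mu\|_\omega. \tag{4}$$

Take $\theta\in C_c^\infty$ with $\sum_{j\in\mathbb Z^n}\theta(\cdot-j)=1$, and put $\phi_j=(\theta(\cdot-j)\phi)^W$. Let $j^+$ be the dominant element of $Wj$. Fix a dominant $x_0$ such that $\operatorname{conv}(Wx_0)$ contains a neighbourhood of $\operatorname{supp}\theta$. Then $\phi_j$ is supported in the interior of $\operatorname{conv}(W(j^++x_0))$.

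By (F2), (F3) and mollification, $\phi_j=\mathcal Af_j$ for a function $f_j$ supported in $K\exp(\operatorname{conv}(W(j^++x_0)))K$, with
$$\|f_j\|_2\le C\sum_{|\gamma|\le d}\int_{j+\operatorname{supp}\theta}|\partial^\gamma\phi| .$$

The Haar density on the positive chamber is at most $Ce^{2\rho\cdot x}$. For dominant $y$ we have $\operatorname{conv}(Wy)\subset y-\sum_{\alpha\text{ simple}}\mathbb R_+\alpha$, and $\rho\cdot\alpha>0$ for every simple root. Hence $\operatorname{supp}f_j$ has volume at most $Ce^{2\rho\cdot j^+}=Ce^{2\sigma(j)}$. By Cauchy–Schwarz,
$$\int|f_j(g)|\,\omega(|g|)\,dg\le Ce^{\sigma(j)}\omega(|j|)\,\|f_j\|_2 .$$
Sum over $j$ and use (4). ∎

For a closed ideal $I\subset\mathcal L$, let $J=J(I)$ be the closed ideal of $\mathcal M$ generated by the transforms of $I$. Define $\Lambda:\mathcal M\to\mathcal L$ by $\widehat{\Lambda\mu}=(E_1\mu)^W$. It is bounded by Lemma 1. Since $\Lambda(\mu\hat f)=(\Lambda\mu)*f$, we have $\Lambda(J)\subset I$.

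**Lemma 2.** *If $I=\mathcal L$, then $E_t\in J$ for all $t>0$. If $E_t\in J$ for one $t>0$, then $I=\mathcal L$. In particular each $h_t$ is cyclic.*

*Proof.* The first claim is clear. If $E_t\in J$, applying $\Lambda$ gives $h_{t+1}\in I$, so $h_s\in I$ for all $s\ge t+1$. By Lemma 1, $s\mapsto h_s$ extends to a holomorphic $\mathcal L$-valued function on $\operatorname{Re}s>0$. So $h_s\in I$ for all $s>0$. These functions form an approximate identity. ∎

## 3. Approximate null vectors

The counterexample rests on the failure of norm-controlled inversion in $\ell^1$, the Wiener–Pitt phenomenon (see [Ni]). Our vectors are truncated Riesz products with operator coefficients. They are in the spirit of Malliavin's counterexample to spectral synthesis and of Lev and Olevskii [LO].

Let $(Su)(k)=u(k+1)$ on $\ell^\infty(\mathbb Z)$. For a polynomial $p$, let $|p|_1$ be the sum of the moduli of its coefficients.

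**Proposition 3.** *Let $N_1\le N_2\le\cdots$ be positive integers. There are polynomials $p_j$ and increasing integers $d_j\ge\deg p_j$ with*
$$|p_j|_1=1,\qquad \sup_{|s|\le1}|p_j(s)|\le CN_j2^{-N_j/2},\qquad\log d_j\le CjN_j^2, \tag{5}$$
*and sequences $u_j$ supported in $[-d_j,d_j]$ whose entries are Laurent polynomials in parameters $a_1,\dots,a_j$, with the following property. If $8^l/2\le|a_l|\le8^l$ for all $l\le j$, then $u_j(0)=1=\|u_j\|_\infty$ and*
$$\Big\|\Big(1-\sum_{l\le j}a_lp_l(S)\Big)u_j\Big\|_\infty\le8^j2^{-N_j}, \tag{6}$$
$$\|u_j-u_{j-1}\|_\infty\le2^{-N_{j-1}}\qquad(j\ge2). \tag{7}$$

*Proof.* Start with $u_0=\delta_0$ and $d_0=1$. At step $j$ write $N=N_j$, $M=2^N$, $u=u_{j-1}$ and $L=(N+4)d_{j-1}$.

*The polynomial.* Choose positive integers $\gamma_1,\dots,\gamma_M$ one at a time, avoiding every integer relation $\sum c_i\gamma_i=0$ with $0<\sum|c_i|\le2N+2$. Each choice has at most $(2N+2)(2M+1)^{2N+1}$ forbidden values. So we can keep all $\gamma_i\le D$, where $D$ is an integer with $\log D\le CN^2$.

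By the Salem–Zygmund inequality [Ka, Ch. 6], there are signs $\epsilon_i$ with $|\sum\epsilon_is^{\gamma_i}|\le C\sqrt{M\log D}$ for $|s|\le1$. Put
$$p_j(s)=\frac1M\sum_{i=1}^M\epsilon_is^{L\gamma_i},\qquad d_j=(N+1)LD .$$
Then (5) holds.

*The vector.* Put $X=a_j^{-1}\big(1-\sum_{l<j}a_lp_l(S)\big)$. Its operator norm is at most $2\cdot8^{-j}\sum_{l=0}^{j-1}8^l\le\frac12$. For $A\subset\{1,\dots,M\}$ write $\epsilon_A=\prod_{i\in A}\epsilon_i$ and $\gamma_A=\sum_{i\in A}\gamma_i$. Define
$$u_j=\sum_{|A|\le N}\epsilon_A\,S^{-L\gamma_A}X^{|A|}u .$$

For $|A|\le N$ and $i\notin A$, the integers $\gamma_A$ and $\gamma_A-\gamma_i$ are all distinct. For $r\le N+1$, the sequence $X^ru$ is supported in $[-(N+2)d_{j-1},\,d_{j-1}]$, an interval of length less than $L$. So the terms defining $u_j$ have disjoint supports, all contained in $[-d_j,d_j]$. This gives
$$u_j(0)=1=\|u_j\|_\infty,\qquad\|u_j-u\|_\infty\le\|Xu\|_\infty .$$
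Hence (7) follows from (6) at step $j-1$.

To compute $p_j(S)u_j$, separate the terms with $i\in A$ from those with $i\notin A$. A set $A'$ with $|A'|<N$ arises as $A\setminus\{i\}$ in $M-|A'|$ ways. Therefore
$$\begin{aligned}(X-p_j(S))u_j={}&\sum_{|A|<N}\frac{|A|}M\,\epsilon_AS^{-L\gamma_A}X^{|A|+1}u+\sum_{|A|=N}\epsilon_AS^{-L\gamma_A}X^{N+1}u\\&-\frac1M\sum_{|A|\le N}\ \sum_{i\notin A}\epsilon_i\epsilon_AS^{-L(\gamma_A-\gamma_i)}X^{|A|}u .\end{aligned}$$
All the terms on the right have disjoint supports, and each has norm at most $2^{-N}$. Multiplying by $a_j$ gives (6). ∎

## 4. The counterexamples

We shall take $a_j=\chi_j(\zeta)$, where $\chi_j$ is a holomorphic function that is large only at high frequencies. The perturbations $\chi_jp_j$ are uniformly small by (5). They also become small in norm after multiplication by $\hat f_0$. A contour integral, pushed to infinity, turns the vectors $u_j$ into an exact annihilator.

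### Proof of Theorem A

Put $F_0=\hat f_0$ and $k=k_0+1$.

**Step 1: two coordinates along an edge of $P$.** Let $\alpha$ be a simple root, with reflection $s_\alpha$. Put
$$\eta=\tfrac12(\rho+s_\alpha\rho),\qquad\beta=\tfrac12(\rho-s_\alpha\rho),\qquad\beta'=\beta/|\beta|^2 .$$
Because $n\ge2$, there is a dominant unit vector $\nu$ orthogonal to $\alpha$. This is the only use of the rank assumption. We have
$$\eta\cdot\beta=\nu\cdot\beta=0,\qquad\sigma(\nu)=\eta\cdot\nu,\qquad\eta\cdot x+|\beta\cdot x|\le\sigma(x). \tag{8}$$
So $s(z)=e^{(z-\eta)\cdot\nu}$ is a multiple of the point mass at $\nu$ with $\|s\|=1$. In particular $|s|\le1$ on $T$. Put $\ell=\sigma(\beta')\ge1$. Then $|\operatorname{Re}z\cdot\beta'|\le\ell$ on $T$.

**Step 2: the multiplier.** Let $R_j\ge R_0+j$ be an increasing sequence, to be chosen below, with $R_0$ large. Apply Proposition 3 with $N_j=\lceil e^{4R_{j+1}}\rceil$. Put $\kappa=\pi/(4\ell)$ and
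$$\chi_j(\zeta)=8^j\exp\Big(-\frac{\sinh\kappa R_j}{2\cos\kappa\zeta}\Big).$$

On the strip $|\operatorname{Re}\zeta|\le\ell$ we have $|\arg\cos\kappa\zeta|\le\pi/4$ and
$$|\sinh(\kappa\operatorname{Im}\zeta)|\le|\cos\kappa\zeta|\le\cosh(\kappa\operatorname{Im}\zeta),$$
and $\tan\kappa\zeta$ is bounded. Hence on this strip
$$|\chi_j|\le8^j,\qquad|\chi_j(\zeta)|\ge8^j/2\quad\text{if }\operatorname{Im}\zeta\ge R_j, \tag{9}$$
$$|\chi_j^{(r)}(\zeta)|\le C_r8^j\exp\Big(-\frac{\sinh\kappa R_j}{4\cosh(\kappa\operatorname{Im}\zeta)}\Big)\qquad(r\ge0). \tag{10}$$

The function $\chi_j-8^j$ and its derivatives decay exponentially in the strip. As in Lemma 1, $\chi_j$ is therefore the Laplace transform of a measure on $\mathbb R$ that integrates $e^{\ell|t|}$. Pushing this measure forward by $t\mapsto t\beta'$ shows that $\chi_j(z\cdot\beta')\in\mathcal M$. Define
$$m_j(z)=1-\sum_{l\le j}\chi_l(z\cdot\beta')\,p_l(s(z)),\qquad F_j(z)=F_0(z)\prod_{w\in W}m_j(wz).$$
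By (5) and (9), $|m_j-1|\le C\sum_l8^lN_l2^{-N_l/2}$ on $T$. This bound tends to $0$ as $R_0\to\infty$. So for large $R_0$,
$$|F_j-F_0|\le\varepsilon|F_0|\quad\text{on }T,\text{ for all }j. \tag{11}$$

**Step 3: convergence.** Expand the product defining $F_j$. The terms are indexed by tuples $(j_w)_{w\in W}$ with $0\le j_w\le j$. Each has the form $\pm F\mu$, where
$$F=F_0\prod_{j_w>0}\chi_{j_w}(wz\cdot\beta'),\qquad\mu=\prod_{j_w>0}p_{j_w}(s(wz)).$$
Suppose that $\max_wj_w=l\ge1$. There are at most $2^{|W|l}$ such tuples, and $\|\mu\|_\omega\le\omega(|W|d_l)$.

Choose $w$ with $j_w=l$. Apply (10), treating separately the points where $|\operatorname{Im}wz\cdot\beta'|\le R_l/2$. This gives $[F]_{k_0}\le C8^{|W|l}\vartheta(R_l)$, where
$$\vartheta(R)=e^{-\frac12\sinh(\kappa R/2)}+\max_{|\gamma|\le n+2}\ \sup_{z\in T^\circ,\ |z|\ge R/(2|\beta'|)}(1+|z|)^{k_0}|\partial^\gamma F_0(z)| .$$
So the sum of $[F]_{k_0}\|\mu\|_\omega$ over all nonzero tuples is at most
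$$C\sum_{l\ge1}16^{|W|l}\,\vartheta(R_l)\,\omega(|W|d_l). \tag{12}$$

Since $[F_0]_{k_0+1}<\infty$, we have $\vartheta(R)\le C/R$. Take $\omega=1$ and $R_l=32^{|W|l}R_0$. Then (12) is $O(1/R_0)$.

Each $F_j$ is $W$-invariant, so it is the sum of the $W$-averages of its terms. By Lemma 1, $F_j\to\hat f$ in $\mathcal M$ for some $f\in\mathcal L$, and $\|f-f_0\|_1<\varepsilon$ if $R_0$ is large. By (11), $|\hat f-F_0|\le\varepsilon|F_0|$ on $T$. The same estimates show that
$$F_j^*=F_0\prod_{w\ne1}m_j(wz)$$
is bounded in $\mathcal M$, uniformly in $j$.

**Step 4: the annihilator.** Let $\mathcal X$ be the Banach space of Borel functions $\Gamma$ on $\mathbb R^n$ with norm $\sup|\Gamma|e^{-\sigma}$. It is a Banach $\mathcal M$-module under
$$(\mu\star\Gamma)(x)=\int\Gamma(x+y)\,d\mu(y).$$

Let $\Omega_j=\{|\operatorname{Re}\zeta|\le1,\ \operatorname{Im}\zeta\ge R_j\}$. Let $u_j(\zeta,k)$ be the $k$-th entry of $u_j$ with $a_l=\chi_l(\zeta)$. It is holomorphic in $\zeta$, and by (9) the conclusions of Proposition 3 hold on $\Omega_j$. For $t\in\mathbb R$ and $k\in\mathbb Z$ define the Hankel-type integral
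$$g_j(t,k)=\int_{\partial\Omega_j}e^{t\zeta}\exp(e^{-i\pi\zeta})\,u_j(\zeta,k)\,d\zeta ,$$
and put $\Gamma_j(x)=e^{\eta\cdot x}g_j(\beta\cdot x,\lfloor\nu\cdot x\rfloor)$.

On the vertical sides of $\Omega_j$ we have $e^{-i\pi\zeta}=-e^{\pi\operatorname{Im}\zeta}$. Hence
$$\int_{\partial\Omega_j}|e^{t\zeta}\exp(e^{-i\pi\zeta})|\,|d\zeta|\le3e^{|t|}\exp(e^{\pi R_j}). \tag{13}$$
Together with (8), this shows that $\Gamma_j\in\mathcal X$.

By Cauchy's theorem on a rectangle, the contour in $g_j$ may be replaced by $\partial\Omega_{j+1}$. Then (7) and (13) give
$$|g_{j+1}-g_j|\le3e^{|t|}\exp(e^{\pi R_{j+1}})\,2^{-N_j}.$$
These bounds are summable by the choice of $N_j$. So $g_j$ converges to a function $g$ that is continuous in $t$, and $\Gamma_j$ converges in $\mathcal X$ to $\Gamma(x)=e^{\eta\cdot x}g(\beta\cdot x,\lfloor\nu\cdot x\rfloor)$.

Since $u_j(\zeta,0)=1$, the vertical sides cancel in $g_j(0,0)$, and
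$$g_j(0,0)=\int_{-1}^1\exp(e^{\pi R_j}e^{-i\pi r})\,dr=2 .$$
Thus $g(0,0)=2$, and $\Gamma$ is nonzero on a set of positive measure.

By (8), the element $s$ acts on $\Gamma_j$ as the shift $S$ in the variable $k$. By (8) and Fubini's theorem, $\chi_l(z\cdot\beta')$ acts by multiplying the integrand by $\chi_l(\zeta)$. So (6) and (13) give
$$\|m_j\star\Gamma_j\|_{\mathcal X}\le3\exp(e^{\pi R_j})\,8^j2^{-N_j}\longrightarrow0 .$$
Therefore
$$\hat f\star\Gamma=\lim_jF_j^*\star(m_j\star\Gamma_j)=0 .$$

The annihilator of $\Gamma$ is a closed ideal of $\mathcal M$. If $f$ were cyclic, Lemma 2 would give $E_t\star\Gamma=0$ for all $t>0$. But $E_t$ is the Euclidean heat kernel, so letting $t\to0$ would give $\Gamma=0$ almost everywhere. Hence $f$ is not cyclic. ∎

### Proof of Theorem D for small $a$

Run the same construction with $f_0=h_1$, $\varepsilon=\frac12$, $\omega=\omega_a$ and $R_l=R_0+l$. Now $\vartheta(R)\le Ce^{-cR^2}$ for some $c>0$. By (5) and the choice of $N_l$,
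$$\log\log(|W|d_l+e^e)\le9R_l+C .$$
So (12) converges when $a<c/81$. By Lemma 1, the resulting non-cyclic $f$ satisfies $\int|f(g)|\,\omega_a(|g|)\,dg<\infty$. ∎

### Proof of Theorem E

Write $\hat f(z)=\int f(x)e^{z\cdot x}dx$ for $\operatorname{Re}z_1,\operatorname{Re}z_2\le0$. This time put
$$\chi_j(\zeta)=\frac{8^j\zeta}{\zeta-R_j},\qquad\Omega_j=\{\operatorname{Re}\zeta\le0,\ |\zeta|\ge R_j\}.$$
Then $|\chi_j|\le8^j$ on the left half-plane, and $|\chi_j|\ge8^j/2$ on $\Omega_j$.

The function $8^{-j}\chi_j$ is the transform of $\delta_0-R_je^{-R_jt}dt$, and the measures $Re^{-Rt}dt$ form an approximate identity. So we can choose increasing $R_j\ge R_0+j$ such that $\sum_j\|\chi_j(z_1)\hat f_0\|<\varepsilon$, the norm being that of $L^1(\mathbb R_+^2)$. Take $N_j$ as before and put
$$m_j=1-\sum_{l\le j}\chi_l(z_1)\,p_l(e^{z_2}).$$
Then $m_j\hat f_0$ converges in norm to some $\hat f$. By (5), $f$ satisfies both required inequalities when $R_0$ is large.

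For $t\ge0$ define
$$g_j(t,k)=\int_{\partial\Omega_j}e^{(t-1)\zeta}(1-\zeta)^{-2}\,u_j(\zeta,k)\,d\zeta .$$
The bound (13) is replaced by $Ce^{R_j}$, uniformly in $t\ge0$. As in Step 4, the functions $\Gamma_j(x)=g_j(x_1,\lfloor x_2\rfloor)$ converge uniformly on $\mathbb R_+^2$ to a bounded function $\Gamma$, and $m_j\star\Gamma_j\to0$ uniformly there. So $\int\Gamma(x+y)f(y)\,dy=0$ for all $x\in\mathbb R_+^2$.

The residue at $\zeta=1$ gives $|g_j(0,0)|=2\pi/e$. Since the limit is continuous in $t$, $\Gamma$ is a nonzero functional annihilating every translate of $f$. ∎

## 5. The Tauberian theorem

In rank one, [BBHW] and [PS] use the resolvent transform. We replace it by the following formula of Waelbroeck [Wa] and Berndtsson [Be], whose short proof we include. For $Z\subset\mathbb C^n$, let $Z_r$ be its open $r$-neighbourhood.

**Lemma 4.** *Let $\Phi$ be holomorphic and rapidly decreasing on $T_r$, and let $z\in T$. Let $b:\mathbb C^n\to\mathbb C^n$ be smooth and bounded, with bounded first derivatives. Suppose that $y(\lambda)=1-(\lambda-z)\cdot b(\lambda)$ vanishes outside $T_{r/2}$. Then*
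$$\Phi(z)=\frac{(n+1)!}{\pi^n}\int_{\mathbb C^n}\Phi(\lambda)\,y(\lambda)\det\Big(\frac{\partial b_k}{\partial\bar\lambda_l}\Big)dV(\lambda). \tag{14}$$

*Proof.* Write $db=db_1\wedge\dots\wedge db_n$ and $d\lambda=d\lambda_1\wedge\dots\wedge d\lambda_n$. The integral is a constant multiple of $\int\Phi y\,db\wedge d\lambda$.

Join two admissible maps $b$ by a segment, and denote differentiation along it by a dot. We have $\dot y=-(\lambda-z)\cdot\dot b$. Modulo the forms $d\lambda_l$, we also have $dy\equiv-\sum(\lambda_k-z_k)\,db_k$. It follows that
$$(\Phi y\,db\wedge d\lambda)^{\displaystyle\cdot}=d\Big(\Phi y\sum_k(-1)^{k-1}\dot b_k\bigwedge_{l\ne k}db_l\wedge d\lambda\Big).$$
By Stokes' theorem, the integral does not depend on $b$.

Now put $t=|\lambda-z|^2$ and $b=\overline{(\lambda-z)}\,\psi(t)/t$, where $\psi$ is smooth, $\psi=0$ near $0$, and $\psi=1$ for $t\ge r^2/4$. Then $y=1-\psi$, and the determinant is $(\psi/t)^{n-1}\psi'$. By the mean value property, the integral equals
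$$\Phi(z)\,\frac{\pi^n}{(n-1)!}\int_0^\infty(1-\psi)\psi^{n-1}\psi'\,dt=\frac{\pi^n}{(n+1)!}\,\Phi(z).\qquad∎$$

**Proposition 5.** *Let $I$ be a closed ideal whose transforms have no common zero on $T$, and let $J=J(I)$. Let $U\subset T$ be bounded and relatively open, and put $Z=T\setminus U$. Let $Q\ge1$ satisfy $Q_I<Q$ on the boundary of $U$ relative to $T$, and put $r=Q^{-2}$. Then every rapidly decreasing holomorphic function $\Phi$ on $T_r$ satisfies*
$$\operatorname{dist}_{\mathcal M}(\Phi,J)\le CQ^{4n+1}\int_{Z_r}|\Phi|\,dV ,$$
*where $C$ depends only on $G$.*

*Proof.* By a *pair* on an open subset of $\mathbb C^n$ we mean smooth maps $\lambda\mapsto b(\lambda)\in\mathcal M^n$ and $\lambda\mapsto y(\lambda)\in\mathcal M$ such that
$$y(\lambda)=1-(\lambda-z)\cdot b(\lambda)$$
as functions of $z\in T$. Pairs can be glued by partitions of unity in $\lambda$. We use three kinds, each holomorphic in $\lambda$.

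*The trivial pair* is $b=0$, $y=1$.

*Exterior pairs.* Suppose that $\operatorname{dist}(\lambda_0,T)\ge2\delta>0$. Choose a real unit vector $v$ with $\operatorname{Re}\lambda_0\cdot v\ge\sigma(v)+2\delta$. On the ball $B(\lambda_0,\delta)$ put
$$b(\lambda)=\frac{v}{(\lambda-z)\cdot v}=v\int_0^\infty e^{-t\lambda\cdot v}e^{tz\cdot v}dt,\qquad y=0 .$$
Then $\|b_k\|\le1/\delta$, and the first derivatives of $b$ are $O(\delta^{-2})$.

*Pairs from the ideal.* Suppose that $f\in I$ satisfies (1) at a point $\lambda_0\in T$. Write $\hat f=F_1+F_2$, where $F_1$ is the transform of $f\,1_{|g|\le Q}$. By (F1), $\|F_1\|\le|W|Q$ and $\|F_2\|\le\frac14$, and the density $\phi$ of $F_1$ is supported in $|x|\le Q$. In particular $F_1$ is entire.

Let $|\lambda-\lambda_0|<(12|W|Q^2)^{-1}$. Then $|e^{\lambda\cdot x}|\le3e^{\sigma(x)}$ on $\operatorname{supp}\phi$. Hence $|F_1(\lambda)-F_1(\lambda_0)|\le\frac14$, and so $|F_1(\lambda)|\ge\frac12$. By the Neumann series, the element $F_1(\lambda)+F_2$ of $\mathcal M$ has an inverse $V(\lambda)$ of norm at most $4$. Next,
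$$F_1(\lambda)-F_1(z)=(\lambda-z)\cdot D(\lambda),\qquad D(\lambda)=\int_0^1\!\!\int x\,\phi(x)\,e^{(1-t)\lambda\cdot x}e^{tz\cdot x}\,dx\,dt ,$$
and $\|D_k(\lambda)\|\le3|W|Q^2$. Put $b=VD$. Then $y=V\hat f$, so
$$y(\lambda)\in J,\qquad\|y(\lambda)\|\le CQ,\qquad\|b_k(\lambda)\|\le CQ^2. \tag{15}$$

There are no common zeros, so this construction applies at every point of $T$ with some value of $Q$. Together with the exterior pairs, it gives near every point of $\mathbb C^n$ a pair with $y\in J$.

*Gluing.* Put $\delta=(60|W|Q^2)^{-1}$. Take a smooth partition of unity $(\theta_i)$ on $\mathbb C^n$, subordinate to balls $B_i=B(\lambda_i,\delta)$ of bounded overlap, with $|\nabla\theta_i|\le C/\delta$. Choose a pair $(b^i,y^i)$ on $B_i$ by the first rule that applies.

1. If $\operatorname{dist}(\lambda_i,T)\ge2\delta$, use an exterior pair.
2. If $\operatorname{dist}(\lambda_i,Z)<2\delta$, use the trivial pair.
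3. If $\operatorname{dist}(\lambda_i,Z)<4\delta$, the convex set $T\cap B(\lambda_i,4\delta)$ meets both $U$ and $Z$. So it contains a relative boundary point $\lambda_0$ of $U$, and $B_i\subset B(\lambda_0,5\delta)$. Use the pair (15) at $\lambda_0$.
4. Otherwise use any pair on $B_i$ with $y\in J$, obtained by gluing. No bound is needed.

Rules 3 and 4 occur finitely often, since $U$ is bounded. So $b=\sum\theta_ib^i$ is bounded with bounded first derivatives. The function $y=\sum\theta_iy^i$ vanishes outside $T_{3\delta}$.

Outside $Z_{3\delta}$ rule 2 does not contribute, so $y\in J$ there. On $Z_{3\delta}$ rule 4 does not contribute, so there
$$\|y\|\le CQ,\qquad\Big\|\frac{\partial b_k}{\partial\bar\lambda_l}\Big\|=\Big\|\sum_i\frac{\partial\theta_i}{\partial\bar\lambda_l}\,b_k^i\Big\|\le CQ^4 .$$

The right side of (14) converges as a Bochner integral in $\mathcal M$. By Lemma 4, applied at each $z\in T$, it equals $\Phi$. The integral over the complement of $Z_{3\delta}$ lies in $J$. The integral over $Z_{3\delta}\subset Z_r$ satisfies the stated bound. ∎

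Let $\mathcal V$ be the set of facet normals of $P$, normalized so that $\|\xi\|_P=\max_{v\in\mathcal V}\xi\cdot v$. Put $q_v(z)=e^{-i\pi z\cdot v/2}$. Then
$$\operatorname{Re}q_v\ge0\ \text{ on }T,\qquad\max_{v\in\mathcal V}|q_v(z)|=e^{\pi\|\operatorname{Im}z\|_P/2}.$$

### Proof of Theorem B

Suppose that $I=\mathcal L$. For $z\in T$ take $t=(1+|z|^2)^{-1}$. Then $|\hat h_t(z)|\ge e^{-1-|\rho|^2}$. The probability densities $h_t$, $0<t\le1$, are uniformly tight. Using $h_t/\hat h_t(z)$ in (1), we see that $Q_I$ is bounded on $T$. This proves necessity.

Conversely, assume that there is no common zero and that (2) holds. Then there are a sequence $R\to\infty$ and numbers $Q=Q(R)\ge R$ with
$$Q>\sup_{\Sigma_R}Q_I,\qquad\log Q=o(e^{\pi R/2}).$$
Put $U=\{z\in T:\|\operatorname{Im}z\|_P<R\}$, $Z=T\setminus U$, $r=Q^{-2}$ and $\tau=e^{\pi(R-1)/2}$. Fix $0<\varepsilon\le1$ and define
$$\Psi=\sum_{v\in\mathcal V}\frac{\tau q_v}{\tau+q_v},\qquad\Phi=E_1e^{-\varepsilon\Psi}.$$

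*$\Phi$ is close to $J$.* Let $R$ be large. On $T_r$ we have $\operatorname{Re}q_v\ge-Cr|q_v|$. Hence $|\tau+q_v|^2\ge\frac12(\tau^2+|q_v|^2)$ and
$$\operatorname{Re}\frac{q_v}{\tau+q_v}=\frac{|q_v|^2+\tau\operatorname{Re}q_v}{|\tau+q_v|^2}\ge-Cr .$$
So $\Phi$ is holomorphic and rapidly decreasing on $T_r$. The same real part is at least $\frac12$ when $|q_v|\ge\tau$. At each point of $Z_r$ this happens for some $v$. Thus $\operatorname{Re}\Psi\ge\tau/4$ on $Z_r$, and Proposition 5 gives
$$\operatorname{dist}(\Phi,J)\le CQ^{4n+1}e^{-\varepsilon\tau/4}\longrightarrow0\qquad(R\to\infty).$$

*$\Phi$ is close to $E_1$.* On $T$ we have $\operatorname{Re}\Psi\ge0$. The function $a=\tau/(\tau+q)$ satisfies $|a|\le1$ for $\operatorname{Re}q\ge0$, and $q\,\partial_qa=-a(1-a)$. Hence on $T$ every derivative of $\Psi$, including $\Psi$ itself, is $O(e^{C|z|})$ uniformly in $\tau$. It follows that $[\Phi-E_1]_{k_0}\le C\varepsilon$. By Lemma 1, $\|\Phi-E_1\|\le C\varepsilon$, with $C$ independent of $R$ and $\varepsilon$.

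Let $R\to\infty$ and then $\varepsilon\to0$. We obtain $E_1\in J$, and Lemma 2 gives $I=\mathcal L$. ∎

### Proof of Theorem C

Let $f\in I$ have a moment of order $s\le1$. Applying (1) to $f/\hat f(z)$ and using Chebyshev's inequality gives
$$Q_I(z)\le C_f\,|\hat f(z)|^{-1/s}. \tag{16}$$
Part 1 follows from (16) and Theorem B.

For part 2, let $s\le1$ be a common order of the two moments, and let $I$ be the closed ideal generated by $f$. Since $f'$ is cyclic, neither $\hat f'$ nor $\hat f$ vanishes on $T$. For small $\delta>0$ put $U=\{z\in T:|\hat f(z)|>\delta\}$. By (16), Proposition 5 applies with $Q=C\delta^{-1/s}$.

Let $F_Q$ be the transform of $f'\,1_{|g|\le Q}$. Then $\|F_Q-\hat f'\|\le CQ^{-s}$. On $T_r$ we have $|F_Q|\le C$ and $|\nabla F_Q|\le CQ$. So on $Z_r$,
$$|F_Q|\le C(\delta+Q^{-s}+Q^{-1})\le C\delta .$$
Fix an integer $N>(4n+1)/s$. Proposition 5 gives $\operatorname{dist}(F_Q^NE_1,J)\to0$ as $\delta\to0$. Hence $(\hat f')^NE_1\in J$. Applying $\Lambda$ gives $(f')^{*N}*h_2\in I$. A convolution of cyclic functions is cyclic, so $I=\mathcal L$.

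For part 3, Cauchy's estimates and Lemma 1 show that $f*h_1$ has a first moment. For a suitable constant $C$, the function $u=\log(C/|\hat f|)$ is positive and pluriharmonic on $(1+\varepsilon)T^\circ$. Let $\|\xi\|_P=1$ and $\eta\in P$. Apply Harnack's inequality first to $u(iR\xi+\zeta\eta)$ in the disc $|\zeta|<1+\varepsilon$, and then to $u(\zeta\xi)$ in the strip $|\operatorname{Re}\zeta|<1+\varepsilon$. This gives
$$u(\eta+iR\xi)\le C_\varepsilon\,u(iR\xi)\le C_\varepsilon\,u(0)\,e^{\pi R/(2+2\varepsilon)} .$$
So $f*h_1$ satisfies (3). By part 1 it is cyclic, and hence so is $f$. ∎

### Proof of Theorem D for large $a$

Let $I$ be the closed ideal generated by $f$. On $\Sigma_R$ we have $|\operatorname{Im}z|\le|\rho|R$, so $|\hat f|\ge ce^{-|\rho|^2R^2}$ there. Choose $0<\theta<\pi/2$ with $a\theta^2>|\rho|^2$, and put $Q=\exp(e^{\theta R})$. Then
$$\int_{|g|>Q}|f|\le Ce^{-a\theta^2R^2}.$$
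For large $R$ and every $z\in\Sigma_R$, the function $f/\hat f(z)$ therefore satisfies (1). Thus (2) holds, and Theorem B applies. ∎

## 6. Sharpness of the decay condition

**The rate.** Put $F_1=E_1\exp(-\varepsilon\sum_{v\in\mathcal V}q_v)$. By Lemma 1, $F_1=\hat f_1$ for some $f_1\in\mathcal L$ with a first moment. The function $F_1$ has no zeros, and for it the left side of (3) is at least $-\varepsilon|\mathcal V|$.

Take $\eta$ in the relative interior of a facet of $P$, with normal $v_0\in\mathcal V$. Take $\eta_1\perp v_0$ so small that $\eta_1\pm\eta\in P$. The strip
$$z=\eta_1+\zeta\eta,\qquad|\operatorname{Re}\zeta|\le1,$$
lies in $T$. On it, $F_1$ is divisible in $H^\infty$ by the inner function $\exp(-\varepsilon e^{-i\pi\zeta/2})$. The elements of $\mathcal M$ with this divisibility property form a closed ideal $J_0$, and $E_1\notin J_0$. By Lemma 2, $f_1$ is not cyclic. So no negative value can be allowed in (3), however close to $0$.

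**The unitary axis is not enough.** If $n\ge2$, we may take $\eta_1\ne0$. Choose a real vector $x\perp\eta$ with $\eta_1\cdot x=1$, and put
$$F_2=E_1\prod_{w\in W}(1-wz\cdot x).$$
Again $F_2=\hat f_2$ for some $f_2$ with a first moment. We have $|F_2|\ge|E_1|$ on $i\mathbb R^n$. But $F_2$ vanishes on the strip above, so $F_2\in J_0$. Thus $f_1$ and $f_2$ have moments, no common zero on $T$, and a Gaussian lower bound on the unitary axis, yet they generate a proper closed ideal.
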